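\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\ind}{\mathbf 1}

\title[Balanced excited walk on the Heisenberg group]{Transience of the balanced excited random walk on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

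\begin{document}
\begin{abstract}
Consider the walk on the discrete Heisenberg group that leaves a new vertex by the first generator or its inverse, and a previously visited vertex by the second generator or its inverse. We show that it is transient, which settles a problem posed by Benjamini, Kozma and Schapira. Its distance from the identity at time $n$ is $n^{1/2+o(1)}$, its range obeys a strong law with a positive limit, and its scaling limit is Brownian motion on the continuous Heisenberg group. Transience extends to every nilpotent group with two generators on which simple random walk is transient.
\end{abstract}
\maketitle

\section{Introduction}

An excited random walk follows one rule at a vertex it has just discovered and another rule at a vertex it has seen before. In the original model of Benjamini and Wilson \cite{BW} the first rule has a drift. The drift produces regeneration times, from which limit theorems follow \cite{BR}. Benjamini, Kozma and Schapira \cite{BKS} proposed a balanced version, in which the two rules are symmetric and use different coordinates. Here even transience is delicate.

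On $\ZZ^d$, write $M(d,d_1,d_2)$ for the balanced walk that uses the first $d_1$ coordinates at new vertices and the last $d_2$ at old ones, where $d_1+d_2\ge d$. Transience was proved for $M(4,2,2)$ in \cite{BKS}, for $M(3,1,2)$ by Peres, Schapira and Sousi \cite{PSS}, and for $M(3,2,1)$ and $M(3,3,1)$ by Peres and Qin \cite{PQ}. Camarena, Panizo and Ram\'irez \cite{CPR} and Qin \cite{Qin} dealt with the other cases in which $d_1+d_2>d\ge3$. Peres, Popov and Sousi \cite{PPS} treated arbitrary adapted choices between two nondegenerate laws. For the plane, see \cite{AHR,Qin212}.

Benjamini, Kozma and Schapira \cite[Section 1]{BKS} also posed the transience problem on the discrete Heisenberg group, which has two generators and volume growth of order $r^4$. There each of the two rules moves along a single line. The results above do not cover this walk, and to our knowledge the problem has remained open. We solve it in this paper.

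\subsection{The model and main results}
Give $\RR^3$ the product
\[
 (x,y,z)(x',y',z')=\bigl(x+x',\,y+y',\,z+z'+\tfrac12(xy'-x'y)\bigr).
\]
The discrete Heisenberg group $\HH$ is generated by $(1,0,0)$ and $(0,1,0)$. We use the gauge
\[
 |(x,y,z)|=\bigl((x^2+y^2)^2+16z^2\bigr)^{1/4}.
\]
It satisfies $|gg'|\le|g|+|g'|$ by \cite{Cygan}, and on $\HH$ it is comparable to word length.

The proofs work in a wider setting. Throughout, $G$ is a group generated by $a$ and $b$, and
\begin{equation}\label{eq-hom}
 \text{there is a homomorphism $\pi:G\to\HH$ with $\pi(a)=(1,0,0)$ and $\pi(b)=(0,1,0)$.}
\end{equation}
The problem in \cite{BKS} is the case $G=\HH$. The balanced excited walk $S$ starts at the identity of $G$. Call a time $n$ \emph{fresh} if $S_n\notin\{S_0,\dots,S_{n-1}\}$. Given $\FF_n=\sigma(S_0,\dots,S_n)$, the increment $S_n^{-1}S_{n+1}$ is uniform on $\{a,a^{-1}\}$ if $n$ is fresh, and uniform on $\{b,b^{-1}\}$ otherwise. We call these steps \emph{horizontal} and \emph{vertical}, respectively. Put
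\[
 Z_n=\pi(S_n)=(x_n,y_n,z_n),\qquad e_n=\ind_{\{n\text{ is fresh}\}},\qquad
 R_n=\sum_{0\le k<n}e_k=\#\{S_0,\dots,S_{n-1}\}.
\]

\begin{theorem}\label{thm-trans}
Almost surely, $S$ visits each vertex finitely often. There is $c>0$ such that, for each $g\in G$ and some $C_g<\infty$,
\begin{equation}\label{eq-tail}
 \PP(S_k=g\text{ for some }k\ge n)\le C_g\,n^{-c},\qquad n\ge1.
\end{equation}
Furthermore, $\log|Z_n|/\log n\to1/2$ almost surely.
\end{theorem}

For $h,v>0$, the map $D_{h,v}(x,y,z)=(x/\sqrt h,\,y/\sqrt v,\,z/\sqrt{hv})$ is a group automorphism of $\RR^3$. Brownian motion on this group is
\[
 W=\Bigl(B^1,\,B^2,\,\tfrac12\textstyle\int(B^1\,dB^2-B^2\,dB^1)\Bigr),
\]
where $(B^1,B^2)$ is standard planar Brownian motion. Discrete paths are interpolated linearly.

\begin{theorem}\label{thm-lln}
There is a constant $p\in(0,1)$ such that $R_n/n\to p$ almost surely. The paths $(D_{pn,(1-p)n}Z_{un})_{0\le u\le1}$ converge in law to $W$ in $C([0,1],\RR^3)$.
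\end{theorem}

\begin{corollary}
Let $G$ be any nilpotent group generated by $a$ and $b$. If simple random walk on $G$ is transient, then so is the balanced excited walk.
\end{corollary}
\begin{proof}
Let $(\gamma_i)$ be the lower central series of $G$. The group $\HH$ is free nilpotent of step two, so $G/\gamma_3=\HH/N$ for a normal subgroup $N$, with matching generators. If $N$ is trivial, then \eqref{eq-hom} holds. Otherwise $N$ meets the center of $\HH$ nontrivially, so $\gamma_2/\gamma_3$ is finite, and therefore so is $\gamma_2$. Then $G$ has at most quadratic growth and simple random walk on it is recurrent.
\end{proof}

\subsection{Proof strategy}
Our starting point is the method of Qin \cite{Qin}. He asks a test function to decrease in mean only over a whole region, whose size is proportional to the distance from the target. As in Kalikow's averaging \cite{Kalikow}, the history then enters through the proportion of first departures. That proportion can be controlled when the past is sparse.

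In \cite{Qin}, both the sparsity and the lower bound on the proportion come from a projection that is a planar simple random walk. We have no such projection. We also need the proportion to be nearly constant, and not merely bounded below. The main estimate is the following.

\begin{proposition}\label{prop-local}
There is $p\in(0,1)$ with the following property. For every $\eta>0$ there is $\varepsilon>0$ such that, for all large $n$, with probability at least $1-n^{-\varepsilon}$,
\begin{equation}\label{eq-local}
 |R_{s+k}-R_s-pk|\le\eta k+n^{1-\varepsilon}\qquad\text{whenever }0\le s\le s+k\le n .
\end{equation}
\end{proposition}

The first danger is that the walk spends its time moving vertically in long visited segments. In Section \ref{sec-segments} we show that such a segment forces many visited vertices in the adjacent plane to have the same $(x,y)$ coordinates. An inequality for planar martingales then bounds the time lost, provided the distant past is not nearby.

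Section \ref{sec-sparse} proves a converse: at most times spent outside long segments, the distant past is far away. Here we use a time-dependent form of Qin's argument, with a test function fitted to the local proportion of fresh times. Alternating between the two statements shows that the walk seen from a typical time has nondegenerate stationary limits.

In Section \ref{sec-frequency} we couple two stationary limits at a local point of increase of the first coordinate. An attempt on the $j$th geometric scale succeeds with probability of order $1/j$, and the divergence of $\sum1/j$ shows that all limits have the same proportion $p$. This gives Proposition \ref{prop-local}. Section \ref{sec-exit} deduces transience by the stopping scheme of \cite{Qin}.

Several lemmas hold for any \emph{switching walk}. By this we mean an adapted process $Z$ in $\HH$, started at the identity, whose step at time $n$ is a fair horizontal or a fair vertical step according as an $\FF_n$-measurable variable $e_n$ equals $1$ or $0$. We keep the notation $R_n=\sum_{0\le k<n}e_k$. Conditionally on the history at a stopping time, the later increments again form a switching walk. The three coordinates of $Z$ are martingales, and the Burkholder--Davis--Gundy inequality gives
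\begin{equation}\label{eq-moment}
 \EE\max_{k\le n}|Z_k|^4\le Cn^2 .
\end{equation}
The letters $c,C$ stand for positive constants whose values can differ between occurrences.

\section{Planar and long-segment estimates}\label{sec-segments}

\subsection{Horizontal and vertical departures in the plane}
The first lemma uses convex test functions with prescribed subdifferentials, as in Aleksandrov's maximum principle. Lawler \cite{Lawler} applied that principle to balanced environments. Our test function will depend on the whole path, so we need a bound that is uniform over convex functions. We obtain it by Dudley's chaining method, using the exponential supermartingale familiar from Donsker--Varadhan theory. Two known facts are needed.
\begin{enumerate}
\item[(F1)] A uniformly bounded and uniformly Lipschitz family of convex functions on $[-1,1]^2$ has, for every $s>0$, an $s$-net in the supremum norm with at most $e^{C/s}$ elements \cite{Bron}.
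\item[(F2)] Suppose finitely many points $u\in\RR^2$ carry positive masses with sum $4$. Then there are numbers $c_u$ such that, for each $u$, the set of $q\in[-1,1]^2$ at which $u$ maximizes $q\cdot u-c_u$ has area equal to the mass of $u$ \cite{AHA}.
\end{enumerate}
Write $U_n=(x_n,y_n)$ and $\mathbf i=(1,0)$.

\begin{lemma}\label{lem-planar}
For a switching walk and $M\ge2$, let $H(u)$ and $K(u)$ count the horizontal and the vertical departures of $U$ from $u\in\ZZ^2$ during $[0,M)$. Put $H^*=\max_x\sum_yH(x,y)$. Then
\[
 \EE\Bigl[\sum_uH(u+\mathbf i)K(u)+(H^*)^2\Bigr]\le CM\log^6M .
\]
\end{lemma}
\begin{proof}
We may take $M$ large. Put $r=\sqrt M\log M$, and let $\tau$ be the minimum of $M$ and the exit time of $U$ from $[-r,r]^2$. By Azuma's inequality, the event $\{\tau<M\}$ contributes $O(1)$ to the expectation.

Let $\mathcal C$ consist of the convex functions on $\RR^2$ that vanish at zero and are $1$-Lipschitz in each coordinate. Define
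\[
 L_n\psi=\EE[\psi(U_{n+1})\mid\FF_n]-\psi(U_n),\qquad
 \Sigma(\psi)=\sum_{n<\tau}L_n\psi,\qquad \Sigma^*=\sup_{\psi\in\mathcal C}\Sigma(\psi).
\]
Note that $L_n\psi\ge0$ for $\psi\in\mathcal C$. We claim that
\begin{equation}\label{eq-chain}
 \EE(\Sigma^*)^2\le CM\log^6M .
\end{equation}
Let $s_i=4r2^{-i}$, and let $N\le C\log M$ be the first index with $s_N\le1/M$. By (F1), $\mathcal C$ contains an $s_i$-net $\mathcal C_i$ of size at most $e^{Cr/s_i}$ for the supremum norm on $[-r-1,r+1]^2$. We take $\mathcal C_0=\{0\}$.

Fix $\psi\in\mathcal C_{i-1}$ and $\psi'\in\mathcal C_i$ at distance at most $3s_i$. On the square, the function $f=\psi-\psi'+3s_i(N+1)$ takes values in $[3s_iN,3s_i(N+2)]$. Since $(1+w)e^{-w}\le1$, the process
\[
 f(U_n)\exp\Bigl\{-\sum_{k<n}L_kf/f(U_k)\Bigr\},
\]
stopped at $\tau$, is a supermartingale. Using $L_k\psi,L_k\psi'\ge0$, we get
\[
 \EE\exp\Bigl\{\frac{\Sigma(\psi')-(1+2/N)\Sigma(\psi)}{3s_i(N+2)}\Bigr\}\le\frac{N+2}N\le3 .
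\]
Let $Y_i$ be the maximum of $(\Sigma(\psi')-(1+2/N)\Sigma(\psi))_+$ over all such pairs. A union bound gives $\|Y_i\|_2\le Cs_iN(1+r/s_i)\le CrN$. Approximating an element of $\mathcal C$ in each net in turn, we find
\[
 \Sigma^*\le(1+2/N)^N\sum_{i=1}^NY_i+2s_NM .
\]
This proves \eqref{eq-chain}.

Now suppose $\tau=M$. If $\Delta_1,\Delta_2$ denote the second differences in the two coordinates, then $\Sigma(\psi)=\frac12\sum_u(H\Delta_1\psi+K\Delta_2\psi)(u)$. The functions $|x-j|-|j|$ show that $H^*\le\Sigma^*$.

Put $\mu(u)=H(u+\mathbf i)K(u)$ and $F=\sum_u\mu(u)$, and assume $F>0$. Apply (F2) to the masses $4\mu(u)/F$ and set
\[
 \psi(w)=\max_{q\in[-1,1]^2}\Bigl(q\cdot w-\max_u(q\cdot u-c_u)\Bigr)+\text{const}\ \in\mathcal C.
\]
Every $q$ in the set belonging to $u$ is a subgradient of $\psi$ at $u$. These subgradients lie in a rectangle with sides $\Delta_1\psi(u)$ and $\Delta_2\psi(u)$, so $\Delta_1\psi(u)\Delta_2\psi(u)\ge4\mu(u)/F$. Testing with $\psi$ and with $\psi(\cdot-\mathbf i)-\psi(-\mathbf i)$, we obtain from the arithmetic--geometric mean inequality
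\[
 2\Sigma^*\ge\frac12\sum_u\bigl(H(u+\mathbf i)\Delta_1\psi(u)+K(u)\Delta_2\psi(u)\bigr)
 \ge\sum_u\frac{2\mu(u)}{\sqrt F}=2\sqrt F .
\]
The lemma now follows from \eqref{eq-chain}.
\end{proof}

\subsection{The time spent in long segments}
We return to $S$. A \emph{line} is a coset $g\langle b\rangle$, and a \emph{segment} of length $\ell$ is a set $gb^{[1,\ell]}=\{gb,\dots,gb^\ell\}$. If $t$ is not fresh, let $I(t)$ be the maximal segment of $\{S_0,\dots,S_{t-1}\}$ containing $S_t$, and let $\ell(t)$ be its length. Put $\ell(t)=0$ if $t$ is fresh.

A \emph{run} is a maximal interval of times that are not fresh. During a run, $I(t)$ is constant and $S$ performs simple random walk on it until it exits. The expected remaining duration is therefore at most $\ell(t)^2$. Each segment serves for at most one run.

In this subsection we construct $S$ from independent data at the vertices. Each vertex carries a fair \emph{arrow} in $\{a,a^{-1}\}$ for the first departure, and a \emph{stack} of fair elements of $\{b,b^{-1}\}$ for later departures.

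The same data define a parking process on any segment $I$. Place one particle at $g\in I$ for each of the vertices $ga,ga^{-1}$ whose arrow points to $g$. A vertex holding at least two particles may move one of them by the next entry of its stack. Particles that leave $I$ are discarded. By the abelian property of Diaconis and Fulton \cite{DF}, the final configuration is the same for all orders of moves. Occupied vertices stay occupied. Hence a vertex occupied after some sequence of allowed moves is occupied at the end, also for the process on any larger segment.

Let $\nu_k$ be the probability that $g$ ends up empty for the process on $gb^{[-k,k]}$. A segment of length $L$ receives a $\mathrm{Binomial}(2L,1/2)$ number of particles, so on average at least $c\sqrt L$ of its vertices end up empty. Thus $2\sum_{k<L}\nu_k\ge c\sqrt L$, and for large $L$ some $1\le k\le L$ satisfies $k\nu_k\ge L^{1/3}$. Taking $L=\lceil\ell^{1/4}\rceil$, we fix for each large $\ell$ an integer $k=k(\ell)$ with
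\begin{equation}\label{eq-k}
 k\le\ell/12,\qquad k\nu_k\ge\ell^{1/12},\qquad \nu_k\ge\ell^{-1/5}.
\end{equation}
Call $g$ \emph{$k$-screened} if its arrow is $a^{-1}$ and it ends up empty for the process on $gb^{[-k,k]}$. This has probability $\nu_k/2$. Call $I=gb^{[1,\ell]}$ \emph{typical} if
\begin{enumerate}
\item[(i)] at most $\ell+\ell^{2/3}$ arrows point into $I$, and
\item[(ii)] at least $\nu_k\ell/10$ of the vertices $gb^ia$ with $\ell/3\le i\le2\ell/3$ are $k$-screened.
\end{enumerate}
This property depends only on the data in
\[
 N(I)=\{gb^ia^jb^{i'}a^{j'}:1\le i\le\ell,\ |i'|\le k,\ |j|,|j'|\le1\}.
\]
Every point of $N(I)$ is within word distance $2\ell$ of every point of $I$. For each $\ell$, a given vertex lies in at most $C\ell^2$ of the sets $N(I)$.

\begin{lemma}\label{lem-typical}
For large $\ell$, a segment $I=gb^{[1,\ell]}$ is typical with probability at least $1-Ce^{-c\ell^{1/3}}$. If $I$ is typical and $I(t)=I$, then at least $\ell^{13/12}/20$ vertices of $N(I)$ have been visited before time $t$ and have the same $(x,y)$ coordinates as some $gb^ia$ with $\ell/4\le i\le3\ell/4$.
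\end{lemma}
\begin{proof}
Since $\pi(a^{-1}b^ia)=(0,i,-i)$, the vertices $gb^ia$ lie on distinct lines. They all have the same $x$ coordinate. The events that they are $k$-screened therefore involve disjoint data and are independent. Chernoff's bound gives the first assertion.

Let $t'$ be the last fresh time before $t$. Each horizontal step leads to exactly one new vertex, which is joined to the point of arrival by visited vertices of the same line. So at least $\ell-1$ horizontal steps have entered $I$ by time $t'$, and they came from distinct vertices. By (i), all but $\ell^{2/3}+1$ of the vertices whose arrows point into $I$ have been visited. By (ii) and \eqref{eq-k}, at least $\nu_k\ell/20$ of the screened vertices in (ii) have been visited and are not on the line of $S_0$.

Let $g'$ be one of them. Suppose its maximal visited segment at time $t'$ were contained in $g'b^{[-k,k]}$. The vertical steps made in that segment would then be allowed moves of the parking process, and they would leave $g'$ occupied. This is impossible, so either $g'b^{[1,k]}$ or $g'b^{[-k,-1]}$ has been visited entirely. We obtain at least $k\nu_k\ell/20$ distinct vertices with the stated properties.
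\end{proof}

Say that a time $t$ is \emph{$(r,M)$-isolated} if $|Z_s^{-1}Z_t|>r$ for every time $s\le t-M$. For the walk $S$ this holds trivially when $t<M$.

\begin{proposition}\label{prop-long}
Let $\lambda$ be large, $M\ge2$, $s\ge0$ and $s_0=(s-M)_+$. Then
\[
 \EE\bigl[\#\{t\in[s,s+M):\ell(t)\ge\lambda,\ t\text{ is $(2\ell(t),M)$-isolated}\}\bigm|\FF_{s_0}\bigr]
 \le C\lambda^{-1/12}M\log^6M .
\]
\end{proposition}
\begin{proof}
We work conditionally on $\FF_{s_0}$. Let $H_t$ count the horizontal departures of $U$ during $[s_0,t)$, and let $H,K,H^*$ refer to the interval $[s_0,s+M)$. For a time $t$ counted in the statement, let $u_1,\dots,u_\ell$ be the planar projections of the vertices of $I(t)$, in order. Call $t$ \emph{crowded} if
\begin{equation}\label{eq-crowded}
 \sum_{\ell/4\le j\le3\ell/4}H_t(u_j+\mathbf i)\ge\ell^{13/12}/20 .
\end{equation}
This condition is $\FF_t$-measurable.

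Isolation implies that the first visit to $N(I(t))$ occurs in $[s_0,t]$. By Lemma \ref{lem-typical}, a counted time that is not crowded therefore has an atypical segment. At the first visit to $N(I)$, none of its data have been read. So the expected number of atypical segments $I$ of length $\ell$ for which this visit occurs in $[s_0,s+M)$ is at most $CM\ell^2e^{-c\ell^{1/3}}$. In each run, condition at the first counted time that is not crowded. We find that the expected number of such times is at most
\[
 CM\sum_{\ell\ge\lambda}\ell^4e^{-c\ell^{1/3}}\le CM\lambda^{-1/12}.
\]

Next let $\sigma$ be the first crowded time of a run, and suppose $U_\sigma=u_i$. The expected remaining duration is $i(\ell+1-i)$. The expected number of remaining departures from $u_j$ is
\[
 \frac{2\min(i,j)\,(\ell+1-\max(i,j))}{\ell+1}.
\]
This is always at most $\ell$, and it is at least $ci(\ell+1-i)/\ell$ when $\ell/4\le j\le3\ell/4$. Give each remaining departure from $u_j$ the weight $H_\sigma(u_j+\mathbf i)$. By \eqref{eq-crowded}, the expected total weight is at least $c\lambda^{1/12}$ times the expected remaining duration.

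Now sum over runs. The weight collected before time $s+M$ is at most $\sum_uH(u+\mathbf i)K(u)$. At most one of the runs continues after that time. Its expected remaining weight is at most $\ell H^*\le20(H^*)^2$, by \eqref{eq-crowded}. Lemma \ref{lem-planar} completes the proof.
\end{proof}

\section{Sparsity of the past}\label{sec-sparse}

\subsection{A test function on regular time intervals}
For $q\in(0,1)$ and $\delta>0$, call the interval $[s,s+m]$ \emph{$(q,\delta)$-regular} if $\delta q(1-q)m\ge1$ and
\[
 |R_{s+i}-R_s-qi|\le\delta q(1-q)m\qquad(0\le i\le m).
\]
On such an interval the walk is close to a rescaled Brownian motion, even if $q$ is very small.

\begin{lemma}\label{lem-clt}
Let $\mathcal K\subset\RR^3$ be compact, let $F\subset C([0,1],\RR^3)$ be closed, and let $\eta>0$. If $\delta$ is small enough, then for every switching walk, all $m$ and $q$, and all $w\in\mathcal K$,
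\[
 \PP\bigl([0,m]\text{ is $(q,\delta)$-regular},\ (w\,D_{qm,(1-q)m}Z_{um})_{u\le1}\in F\bigr)
 \le\sup_{w'\in\mathcal K}\PP(w'W\in F)+\eta .
\]
\end{lemma}
\begin{proof}
Otherwise there is a sequence of counterexamples with $\delta\to0$ along which $w$ converges. In each of them, from the first violation of the regularity inequality onwards, replace the switching rule by a deterministic schedule with frequency $q$ and discrepancy at most one. This does not affect the event in question, and $[0,m]$ is now always $(q,3\delta)$-regular.

The first two rescaled coordinates are orthogonal martingales with jumps at most $\sqrt\delta$, and their quadratic variations at time $u$ tend to $u$. By the martingale invariance principle they converge to $(B^1,B^2)$. For martingales with bounded expected quadratic variations, the stochastic integrals converge jointly with them \cite[Theorem 2.2]{KP}. So the rescaled path converges to $W$, and the portmanteau theorem gives a contradiction.
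\end{proof}

Our test function is
\[
 V(g)=(1+|g|^4)^{-10},\qquad V_{h,v}=V\circ D_{h,v}.
\]
The function $V_{h,v}$ increases with $h$ and $v$, and it changes by a bounded factor when they do. Let $\gamma\in\{1,2\}$. The second derivatives of $V^\gamma$ along the left-invariant fields $\partial_x-\frac y2\partial_z$ and $\partial_y+\frac x2\partial_z$ are bounded by $CV^\gamma$. Also $V(gg')\le CV(g)$ for $|g'|\le1$. For $h,v\ge1$ it follows that
\[
 V_{h,v}(gZ_k)^\gamma\exp\{-CR_k/h-C(k-R_k)/v\}
\]
is a supermartingale. In particular,
\begin{equation}\label{eq-crude}
 \EE\bigl[V_{h,v}(gZ_m)^\gamma;\ R_m\le2h,\ m-R_m\le2v\bigr]\le CV_{h,v}(g)^\gamma .
\end{equation}
Over a whole regular interval we gain a small factor.

\begin{lemma}\label{lem-gain}
There is an absolute constant $C$ with the following property. For every $A\ge2$ there is $\delta\in(0,1/A]$ such that, for every switching walk and all $g,m,q$, with $h=qm$ and $v=(1-q)m$,
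\[
 \EE\bigl[V_{h/A,v/A}(gZ_m);\ [0,m]\text{ is $(q,2\delta)$-regular}\bigr]\le CA^{-9/5}V_{h,v}(g).
\]
\end{lemma}
\begin{proof}
Put $\rho=A^{-9/20}$, $w_0=D_{h,v}g$ and $w=D_{h,v}(gZ_m)$. If $|w|>\rho$, then
\[
 V_{h/A,v/A}(gZ_m)=(1+A^2|w|^4)^{-10}\le CA^{-2}V(w),
\]
and \eqref{eq-crude} bounds this part of the expectation. It remains to show that the interval is regular and $|w|\le\rho$ with probability at most $C\rho^4V(w_0)$.

If $V(w_0)\le A^{-2}$, this follows from \eqref{eq-crude} with $\gamma=2$. The other points $w_0$ lie in finitely many compact shells $\{2^{-i-1}\le V\le2^{-i}\}$. The density of $W_1$ is a Schwartz function \cite[Chapter 1]{FS}, so $\PP(|w'W_1|\le\rho)\le C\rho^4V(w')$ for all $w'$. Apply Lemma \ref{lem-clt} to each shell with $\eta=A^{-4}$.
\end{proof}

We iterate this estimate over time intervals that shrink geometrically towards a terminal time, as in the defocusing argument of \cite{PSS}. The integer $A$ is fixed in the next proof, and $\delta$ is then given by Lemma \ref{lem-gain}. For an integer $r\ge1$, put $m_j=r^2A^j$. Set $e_s=0$ for $s<0$, and let $\bar e_j(t)$ be the average of $e$ over $[t-m_j,t)$. Call the scale $j\ge1$ \emph{good for $t$} if, with $q_j=\bar e_j(t-m_j)$,
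\[
 q_j(1-q_j)m_j\ge Ar^2\qquad\text{and}\qquad[t-m_j,t]\text{ is $(q_j,\delta)$-regular}.
\]

\begin{lemma}\label{lem-hit}
For a switching walk, $J\ge1$ and $t\ge m_J$, let $\mathcal E_J$ be the event that at least $9J/10$ of the scales $1,\dots,J$ are good for $t$, and that $|Z_s^{-1}Z_t|\le r$ for some $s\ge0$ with $m_J\le t-s\le m_{J+1}$. If $A$ is a large enough constant, then
\[
 \PP\bigl(\mathcal E_J\mid\FF_{(t-m_{J+1})_+}\bigr)\le CA^{-3J/5}.
\]
\end{lemma}
\begin{proof}
Put $t_j=t-m_j$, and let $g$ be $\FF_{t_J}$-measurable. We first show that
\begin{equation}\label{eq-point}
 \PP\bigl(|g^{-1}Z_t|\le2r,\ \text{at least $9J/10$ of the scales are good}\bigm|\FF_{t_J}\bigr)\le CA^{-8J/5}.
\end{equation}
Let $h_j$ be the least element of $\{r^2,2r^2,4r^2,\dots\}$ that is at least the number of horizontal steps in $[t_j,t)$. Define $v_j$ in the same way for vertical steps. Both sequences are nondecreasing, start at $h_0=v_0=r^2$, and double at most $\lceil J\log_2A\rceil$ times up to index $J$. So the two sequences and the set of good scales take at most $(C\log A)^{2J}$ joint values. Fix one such value, and put $\Phi_j=V_{h_j,v_j}(g^{-1}Z_{t_j})$.

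For $j$ outside the fixed set, let $E_j$ be the event that $[t_j,t_{j-1})$ contains at most $h_j$ horizontal and at most $v_j$ vertical steps. Monotonicity and \eqref{eq-crude} give
\[
 \EE[\Phi_{j-1}\ind_{E_j}\mid\FF_{t_j}]\le C\Phi_j.
\]
For $j$ in the fixed set, put $h=q_j(m_j-m_{j-1})$ and $v=(1-q_j)(m_j-m_{j-1})$. These are $\FF_{t_j}$-measurable. Let $E_j$ be the event that $[t_j,t_{j-1}]$ is $(q_j,2\delta)$-regular and that
\[
 h_{j-1}\le12h/A,\qquad v_{j-1}\le12v/A,\qquad h\le2h_j,\qquad v\le2v_j .
\]
Lemma \ref{lem-gain} gives $\EE[\Phi_{j-1}\ind_{E_j}\mid\FF_{t_j}]\le CA^{-9/5}\Phi_j$.

In both cases $E_j\in\FF_{t_{j-1}}$. Since $\delta\le1/A$, all the events $E_j$ occur when the fixed value is the true one. By \eqref{eq-crude}, we also have $\PP(|g^{-1}Z_t|\le2r\mid\FF_{t_0})\le C\Phi_0$. Multiplying these bounds and summing over the fixed value, we bound the left side of \eqref{eq-point} by $C(C\log^2A)^JA^{-1.62J}$, with $C$ independent of $A$. This proves \eqref{eq-point} for large $A$.

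Split the times $s$ in the definition of $\mathcal E_J$ into at most $A^{J+1}$ blocks of length at most $r^2$. A gauge ball of radius $\Delta$ is covered by $C(1+\Delta/r)^4$ balls of radius $r$. By \eqref{eq-moment}, the points $Z_s$ are covered by an $\FF_{t_J}$-measurable family of balls of radius $r$ whose conditional expected size is at most $CA^{J+1}$. Apply \eqref{eq-point} to their centers.
\end{proof}

\subsection{The walk at a typical time}
An \emph{admissible sequence} consists of integers $T\ge0$ and $m\ge1$ and an event $B\in\FF_T$, given for a sequence of $n\to\infty$, such that
\[
 T+m\le n,\qquad m=n^{1-o(1)},\qquad \PP(B)=n^{-o(1)}.
\]
Let $\bP$ be the law of the walk $S$ conditioned on $B$, together with an independent uniform time $t\in[T,T+m)$. The conditioning on $B$ will give the probability bound in Proposition \ref{prop-local}.

Let $\theta(t)=\inf\{u\ge1:e_{t-u}\ne e_t\}$. If $t-u\ge T$ and $\theta(t)>u$, then either the last $u$ steps were horizontal and in the same direction, or $[t-u,t]$ lies within one run. Conditioning at time $t-u$ gives
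\begin{equation}\label{eq-theta}
 \bP(\ell(t)\le\lambda,\ \theta(t)>u)\le2^{1-u}+\lambda^2/u+u/m .
\end{equation}
The next lemma rests on a packing estimate of Carleson type: at a typical time, the averages of a bounded sequence fluctuate on only a few scales.

\begin{lemma}\label{lem-isolated}
Along an admissible sequence, for all large $n$ and all integers $1\le\lambda,r\le n^{1/10}$ and $2\le J_0\le\log n$,
\[
 \bP\bigl(\ell(t)\le\lambda,\ t\text{ is not $(r,r^2A^{J_0})$-isolated}\bigr)\le C\,\frac{\log(\lambda J_0)}{J_0}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq-theta}, we may work on $\{\theta(t)\le u\}$, where $u=\lambda^2J_0$. Let $N_J$ count the scales $j\le J$ with $m_{j+1}\le m$ that are not good for $t$. We claim that
\begin{equation}\label{eq-packing}
 \bE[N_J;\ \theta(t)\le u]\le C\log(uJ).
\end{equation}
Put $\rho=1/(uJ)$ and $\chi(w)=\log(\rho+w)+\log(\rho+1-w)$. On $[0,1]$, this function is concave and takes values in $[\log\rho,0]$. Fix an integer $k$ with $A^{-k}\le\delta/100$. For $j\ge k$ define
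\[
 \Gamma_j=\chi(\bar e_{j+1}(t))-A^{-k-1}\sum_{0\le i<A^{k+1}}\chi\bigl(\bar e_{j-k}(t-im_{j-k})\bigr)\ge0 .
\]
A shift by at most $m_{j+1}$ changes the law of $t$ by at most $m_{j+1}/m$ in total variation. Therefore
\[
 \bE\Gamma_j\le\bE\chi(\bar e_{j+1}(t))-\bE\chi(\bar e_{j-k}(t))+\frac{m_{j+1}}m\log\frac1\rho .
\]
By telescoping, the sum of $\bE\Gamma_j$ over all $j$ with $m_{j+1}\le m$ is at most $C\log(1/\rho)$.

Write $\bar e=\bar e_{j+1}(t)$, and suppose $\bar e\in[\rho,1-\rho]$. The number $\Gamma_j$ is $A^{-k-1}$ times a sum of nonnegative terms $w-1-\log w$. Here $w$ runs over the ratios $(\rho+\bar e')/(\rho+\bar e)$ and $(\rho+1-\bar e')/(\rho+1-\bar e)$, where $\bar e'$ is one of the averages over blocks of length $m_{j-k}$. So if $\Gamma_j$ is below a suitable constant $c_1>0$, every such average satisfies
\[
 |\bar e'-\bar e|\le(\delta/100)\min(\bar e,1-\bar e).
\]
The same then holds for $q_j$, and an incomplete block contributes a discrepancy of at most $3\min(\bar e,1-\bar e)m_{j-k}$. Hence $j$ is good, provided $\rho A^j$ exceeds a large constant. The scales with $\Gamma_j>c_1$, with $j<k$, or with $\rho A^j$ below that constant have expected number at most $C\log(1/\rho)$.

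It remains to count the other scales with $\bar e\notin[\rho,1-\rho]$. Cover $[T,T+m)$ by at most $2m/m_{j+1}$ blocks of length $m_{j+1}$. In one block, consider the times $t$ with $\theta(t)\le u$ and $\bar e_{j+1}(t)<\rho$, and let $t^*$ be the last of them. Each such $t$ has a fresh time in $[t-u,t]$, while $[t^*-m_{j+1},t^*)$ contains fewer than $\rho m_{j+1}$ fresh times. So the block contains at most $(u+1)(\rho m_{j+1}+2)$ such times. The case $\bar e>1-\rho$ is symmetric. Since $\rho m_{j+1}\ge1$, each scale contributes at most $Cu\rho=C/J$ to the expectation. This proves \eqref{eq-packing}.

Apply Markov's inequality at $J=2^iJ_0$, $i\ge0$. Outside an event of probability $C\log(uJ_0)/J_0$, we get $N_J\le J/20$ for all $J\ge J_0$. There are only $o(\log n)$ scales with $m_{j+1}>m$ and $m_j\le n$, and they all satisfy $j\ge c\log n$. So at least $9J/10$ of the scales $1,\dots,J$ are good whenever $J\ge J_0$ and $m_J\le n$. Failure of isolation now implies $\mathcal E_J$ for some such $J$.

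We may assume $t-T\ge n^{3/4}$, at a cost of $n^{-1/4+o(1)}$. If $m_{J+1}\le n^{3/4}$, Lemma \ref{lem-hit} applies conditionally on $B$, and these $J$ contribute at most $CA^{-3J_0/5}$. For larger $J$ we divide the bound of that lemma by $\PP(B)$. Since then $A^{J+1}\ge n^{1/2}$, these $J$ contribute at most $n^{-3/10+o(1)}$. All these terms are $O(1/J_0)$.
\end{proof}

We can now combine the two estimates.

\begin{proposition}\label{prop-tight}
Along every admissible sequence,
\[
 \lim_{M\to\infty}\limsup_{n\to\infty}\bP\bigl(\theta(t)>M\text{ or $t$ is not $(1,M)$-isolated}\bigr)=0 .
\]
\end{proposition}
\begin{proof}
By \eqref{eq-theta} and Lemma \ref{lem-isolated}, it suffices to show that $\ell(t)$ is tight. Proposition \ref{prop-long} with $s=0$ and $M=n$ gives
\[
 \bP(\ell(t)>\lambda)\le\frac{Cn\log^6n}{m\,\PP(B)}\,\lambda^{-1/12}.
\]
So there are integers $\lambda_n=n^{o(1)}$ with $\bP(\ell(t)>\lambda_n)\to0$.

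Given $\lambda$, $\lambda'$ and $J$, put $M=(2\lambda')^2A^J$. Apply Proposition \ref{prop-long} to blocks of length $M$ covering $[T+M,T+m)$, and apply Lemma \ref{lem-isolated} with $r=2\lambda'$. In the range of parameters allowed by these results,
\begin{equation}\label{eq-descent}
 \bP(\lambda<\ell(t)\le\lambda')\le C\lambda^{-1/12}\log^6M+\frac Mm+C\,\frac{\log(\lambda'J)}J .
\end{equation}
With $\lambda=\log^{80}n$, $\lambda'=\lambda_n$ and $J=\lfloor\frac14\log_An\rfloor$, the right side tends to zero. For large $\lambda\le\log^{80}n$, the choice $\lambda'=\lambda^2$ and $J=\lceil\log^2\lambda\rceil$ bounds it by $C/\log\lambda$. Summing along $\lambda,\lambda^2,\lambda^4,\dots$ gives $\limsup_n\bP(\ell(t)>\lambda)\le C/\log\lambda$.
\end{proof}

\section{The proportion of fresh times}\label{sec-frequency}

\subsection{Stationary excited walks}
A \emph{stationary excited walk} is a process $(S_s)_{s\in\ZZ}$ in $G$ with stationary increments, which almost surely makes steps of both kinds and obeys the following rule. Given all earlier increments, $S_s^{-1}S_{s+1}$ is uniform on $\{a,a^{-1}\}$ if $S_s\notin\{S_i:i<s\}$, and uniform on $\{b,b^{-1}\}$ otherwise.

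\begin{proposition}\label{prop-unique}
The probability that time $0$ is fresh is the same for all stationary excited walks.
\end{proposition}

Peres \cite{Peres} showed that $n$ steps of a symmetric random walk contain a point of increase with probability of order $1/\log n$. We need a localized form of the lower bound.

\begin{lemma}\label{lem-increase}
Let $\xi$ be simple random walk on $\ZZ$ from zero, let $d$ be a large integer, and let $d^2/2\le N\le d^2$. With probability at least $c/\log d$, we have $\max_{i\le N}|\xi_i|\le6d$ and $\xi_N\ge4d$, and there is a level $l\in[2d,3d]$ such that $\xi\ge l$ from its first visit to $l$ until time $N$.
\end{lemma}
\begin{proof}
Let $E_l$ be the event that three things happen in succession. The walk reaches $l$ within $N/3$ steps without visiting $-d$. It then reaches $5d$ within $N/3$ steps without visiting $l-1$. It then stays in $[4d,6d]$ for $N$ steps.

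The first and third stages have probability at least $c$. By reflection, the second has probability at least $\PP(\xi_{\lfloor N/3\rfloor}\in\{5d-l,5d-l+1\})\ge c/d$. For $l\le l'$, the gambler's ruin formula gives $\PP(E_l\cap E_{l'})\le1/(2d(l'-l+1))$. So $\sum_l\ind_{E_l}$ has mean at least $c$ and second moment at most $C\log d$. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-unique}]
Up to null sets, invariant events are measurable with respect to the increments before any given time. Almost every ergodic component of a stationary excited walk is therefore again one. It suffices to compare two ergodic walks, whose proportions of fresh times are $p,p'\in(0,1)$. In this proof, constants may depend on $p$ and $p'$.

By the ergodic theorem there is $j_0$ such that, with probability tending to one as $r\to\infty$, all scales $j\ge j_0$ are good for time $0$. Apply Lemma \ref{lem-hit} to the increments after time $-m_{J+1}$ and sum over $J$. For both walks and every sufficiently large power $\Lambda$ of $A$, we get
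\begin{equation}\label{eq-statiso}
 \limsup_{r\to\infty}\PP\bigl(0\text{ is not $(r,\Lambda r^2)$-isolated}\bigr)\le C\Lambda^{-3/5}.
\end{equation}

Condition each walk on time $0$ being fresh. Let $0=\sigma_0<\sigma_1<\cdots$ and $0=\sigma_0'<\sigma_1'<\cdots$ be their nonnegative fresh times. Each conditioned law is invariant and ergodic under the shift to the next fresh time, and still satisfies \eqref{eq-statiso}. By Kac's formula, the gaps have means $1/p$ and $1/p'$.

We couple the two walks as follows. Their pasts are independent. The $k$th \emph{move}, which leads from fresh time number $k-1$ to fresh time number $k$, uses one fair sign for its horizontal step and an independent sequence of fair coins for its vertical steps. Both walks use the same sign and the same coins. Let $\GG_k$ be generated by the two pasts and the signs and coins of the first $k$ moves. The sum $\xi_k$ of the first $k$ signs is a simple random walk, and it is the $x$ displacement of both walks.

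Choose large integers $\kappa_1,\kappa,\Lambda$ in this order, as specified below, and then an integer $\Gamma$ with $\Gamma^2>\Lambda\kappa^2$. Take $N_0$ large and $N$ much larger, and put
\[
 d_j=\Gamma^j,\qquad r_j=\kappa d_j,\qquad L=d_{N+1}^2,\qquad k_j=L-d_j^2 .
\]
For $N_0\le j\le N$ define the following events.
\begin{enumerate}
\item[$E_j$:] $\xi_k\le\xi_{k_j}+d_j$ for all $k\in[k_j-\Lambda r_j^2,k_j]$.
\item[$F_j$:] The times $\sigma_{k_j}$ and $\sigma'_{k_j}$ are $(r_j,\Lambda r_j^2)$-isolated for their respective walks.
\item[$C_j$:] The path $(\xi_k-\xi_{k_j})_{k_j\le k\le k_{j-1}}$ has the properties in Lemma \ref{lem-increase}, with $d=d_j$.
\end{enumerate}
Call $j$ \emph{successful} if all three occur.

The events $E_j$ are independent. By reflection, $\PP(E_j)\ge\alpha:=c/(\kappa\sqrt\Lambda)$. Since $3/5>1/2$, \eqref{eq-statiso} gives $\PP(F_j^c)\le\alpha/32$ once $\Lambda$ and then $N_0$ are large. Put $\Theta=\sum_{j=N_0}^N1/j$. Apply Chebyshev's inequality to $\sum\ind_{E_j}/j$ and Markov's inequality to $\sum\ind_{F_j^c}/j$. For large $N$, this gives
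\[
 \PP\Bigl(\sum_j\ind_{E_j\cap F_j}/j\ge\alpha\Theta/4\Bigr)\ge3/4 .
\]
Now $E_j\cap F_j\in\GG_{k_j}$. The event $C_j$ lies in $\GG_{k_{j-1}}$, is independent of $\GG_{k_j}$, and has probability at least $c_2/j$, where $c_2=c_2(\Gamma)>0$. Successive conditioning yields
\[
 \EE\Bigl[\exp\Bigl\{c_2\sum_j\ind_{E_j\cap F_j}/j\Bigr\};\ \text{no $j$ is successful}\Bigr]\le1 .
\]
As $\Theta\to\infty$ with $N$, some $j$ is successful with probability at least $1/2$ when $N$ is large.

Condition on the largest successful index being $j$. This event is determined by $\GG_{k_j}$ and the signs of the moves up to $k_{j-1}$. With conditional probability at least $1-\Gamma^{-2}\ge1/2$, the walk $\xi$ stays within $d_j$ of $\xi_{k_{j-1}}$ on $[k_{j-1},L]$. Suppose this happens, and condition further on $\GG_{k_j}$ and on all signs.

Write $Z_{\sigma_{k_j}}^{-1}Z_s=(\bar x_s,\bar y_s,\bar z_s)$. For $\sigma_{k_j}\le s\le\sigma_L$ we have $|\bar x_s|\le7d_j$. The processes $\bar y$ and $\bar z+\bar x\bar y/2=\sum\bar x\,\Delta\bar y$ are martingales, with increments bounded by $1$ and $7d_j$. By Doob's inequality, if $\kappa$ is large in terms of $\kappa_1$, then with conditional probability at least $3/4$,
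\begin{equation}\label{eq-confine}
 |Z_{\sigma_{k_j}}^{-1}Z_s|\le r_j\qquad\text{for }\sigma_{k_j}\le s\le\min(\sigma_L,\sigma_{k_j}+\kappa_1d_j^2).
\end{equation}
The same holds for the second walk. So all the events described so far occur together with probability at least $1/8$.

By the maximal ergodic inequality, we can choose $\kappa_1$ so that, with probability at least $15/16$,
\[
 \sigma_L-\sigma_{L-i}\le\kappa_1i\quad\text{and}\quad\sigma'_L-\sigma'_{L-i}\le\kappa_1i\qquad(1\le i\le L).
\]
The minimum in \eqref{eq-confine} is then $\sigma_L$, and similarly for the second walk.

On the intersection of these events, which has probability at least $1/16$, let $k\in(k_j,k_{j-1}]$ be the move at which the level given by $C_j$ is first reached. From that arrival until move $L$, neither walk meets a vertex that it visited before the arrival. Indeed, vertices visited since fresh time number $k_j-\Lambda r_j^2$ have a smaller $x$ coordinate, by $E_j$ and $C_j$. Older vertices are out of reach, by $F_j$ and \eqref{eq-confine}. So the moves $k+1,\dots,L$ of both walks are those of a walk with no past driven by the common signs and coins.

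In particular, with $i=d_{N_0-1}^2$, we have $\sigma_L-\sigma_{L-i}=\sigma'_L-\sigma'_{L-i}$ with probability at least $1/16$. After division by $i$, the two sides converge in probability to $1/p$ and $1/p'$ as $N_0\to\infty$. Hence $p=p'$.
\end{proof}

\begin{remark}
The growth exponent $4$ enters through \eqref{eq-statiso}. The distant past has to be less likely to interfere than the first coordinate is to be near its recent maximum, and the latter probability is of order $\Lambda^{-1/2}$.
\end{remark}

\subsection{Proofs of Proposition \ref{prop-local} and Theorem \ref{thm-lln}}

\begin{proof}[Proof of Proposition \ref{prop-local}]
Take an admissible sequence. Under $\bP$, consider the increments of $S$ shifted by $t$, with arbitrary values assigned to negative times. They form a random element of the compact space $\{a^{\pm1},b^{\pm1}\}^{\ZZ}$. Every subsequential limit is stationary, since $m\to\infty$. The joint law of the earlier increments and the increment at time zero is invariant under inverting the latter, and this passes to the limit.

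If $t$ is $(1,M)$-isolated, then the step at time $t$ is horizontal exactly when $S_t$ differs from the previous $M$ positions. By Proposition \ref{prop-tight}, every limit therefore obeys the excitation rule and makes steps of both kinds. So it is a stationary excited walk. Proposition \ref{prop-unique} now gives one number $p\in(0,1)$ such that
\begin{equation}\label{eq-mean}
 \EE[R_{T+m}-R_T\mid B]/m=\bP(e_t=1)\longrightarrow p
\end{equation}
along every admissible sequence.

Fix $\eta>0$. There is $\varepsilon>0$ such that, for large $n$ and $m=\lceil n^{1-3\varepsilon}\rceil$, the left side of \eqref{eq-mean} is within $\eta$ of $p$ whenever $T+m\le n$, $B\in\FF_T$ and $\PP(B)\ge n^{-5\varepsilon}$. Otherwise, counterexamples with $\varepsilon\to0$ would form an admissible sequence. It follows that
\[
 \PP\bigl(\bigl|\EE[R_{T+m}-R_T\mid\FF_T]-pm\bigr|>\eta m\bigr)\le2n^{-5\varepsilon}.
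\]
A union bound over the multiples $T$ of $m$ costs $2n^{-2\varepsilon}$.

Along these multiples, the differences $R_{T+m}-R_T-\EE[R_{T+m}-R_T\mid\FF_T]$ are martingale increments bounded by $m$. By Azuma's inequality, all their partial sums are at most $n^{1-\varepsilon}/4$ in absolute value, except with probability $2e^{-cn^\varepsilon}$. The incomplete blocks at the ends of $[s,s+k]$ contribute at most $2m\le n^{1-\varepsilon}/2$. This proves \eqref{eq-local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-lln}]
Proposition \ref{prop-local} and the Borel--Cantelli lemma along $n=2^i$ give $\limsup_k|R_k/k-p|\le\eta$ almost surely, for every $\eta>0$. The proposition also shows that, for each $\delta'>0$, the interval $[0,n]$ is $(p,\delta')$-regular with probability tending to one. The convergence to $W$ follows from Lemma \ref{lem-clt} with $\mathcal K=\{0\}$ and the portmanteau theorem.
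\end{proof}

\section{Exits from annuli and the proof of Theorem \ref{thm-trans}}\label{sec-exit}

We now follow the proof of the inward-crossing estimate in \cite{Qin}, with annuli in place of cubes. Put $\|g\|=|D_{p,1-p}g|$. This is comparable to $|g|$, and one step of the walk changes it by at most a constant $C_0$.

\begin{lemma}\label{lem-annulus}
There is $\delta_1>0$ such that the following holds for all large integers $r$ and all finite stopping times $T$. On the event that $\bigl|\|Z_T\|-r\bigr|\le C_0$ and
\[
 \PP\bigl([T,T+150r^2]\text{ is not $(p,\delta_1)$-regular}\bigm|\FF_T\bigr)\le0.03,
\]
the conditional probability that $\|Z\|$ first leaves $(r/2,2r)$ after $T$ at the lower end is at most $1/3$.
\end{lemma}
\begin{proof}
Away from the identity, the function $|g|^{-2}$ is harmonic for $W$ \cite{Folland}. So for $0.99\le|w|\le1.01$, the process $|wW|$ leaves $(1/2,3)$ at the lower end with probability at most
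\[
 \frac{0.99^{-2}-1/9}{4-1/9}<0.24 .
\]
Its mean exit time is at most $9/2$, because $x^2+y^2\le|(x,y,z)|^2$. Hence, with probability at least $0.73$, it exceeds $2$ by time $150$ without first reaching $1/2$.

This event is an open set of paths. After Brownian scaling, apply Lemma \ref{lem-clt} to its complement, with $\eta=0.03$. For small $\delta_1$, the probability in the statement is at most $0.27+0.03+0.03<1/3$.
\end{proof}

\begin{proposition}\label{prop-cross}
For every sufficiently small $\beta>0$ and all large $n$,
\[
 \PP\bigl(\|Z_k\|\le n^{1/2-\beta}\text{ for some }k\in[n/2,n]\bigr)\le Cn^{-\beta/2}.
\]
\end{proposition}
\begin{proof}
Let $\varepsilon$ be given by Proposition \ref{prop-local} for $\eta=\delta_1p(1-p)/2$, and let $\beta\le\varepsilon/5$. Put $\rho=n^{1/2-\beta}$ and $N=\lceil n^{1+3\beta}\rceil$. Let $\Omega_N$ be the event \eqref{eq-local} with $N$ in place of $n$. Since $N^{1-\varepsilon}=o(\rho^2)$, on $\Omega_N$ every interval $[s,s+150r^2]$ with $s\le n$ and $\rho\le r\le n^{1/2+\beta}$ is $(p,\delta_1)$-regular.

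Let $r_0$ be the least power of two above $n^{1/2-\beta/2}$, and let $T_0$ be the first time at which $\|Z\|\ge r_0$. The martingale $x_k^2+y_k^2-k$ gives $\EE T_0\le Cr_0^2$, so $\PP(T_0>n/2)\le Cn^{-\beta}$.

Given $T_i$ and $r_i$, let $T_{i+1}$ be the next time at which $\|Z\|$ leaves $(r_i/2,2r_i)$, and let $r_{i+1}$ be the endpoint that it crosses. Stop at the first index $i$ for which one of the following holds:
\[
 r_i\le4\rho,\qquad r_i>n^{1/2+\beta},\qquad \PP(\Omega_N^c\mid\FF_{T_i})>0.03,\qquad T_i>n .
\]
By Lemma \ref{lem-annulus}, the stopped sequence $(1/r_i)$ is a supermartingale. So we stop for the first reason with probability at most $4\rho/r_0\le4n^{-\beta/2}$. By \eqref{eq-moment}, we stop by time $n$ for the second reason with probability at most $Cn^{-4\beta}$. By Doob's maximal inequality, we stop for the third reason with probability at most $CN^{-\varepsilon}$.

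From time $T_0$ until the procedure stops, $\|Z\|>2\rho$. Thus, when $T_0\le n/2$, the event in the statement forces a stop by time $n$. Such a stop must be for one of the first three reasons.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-trans}]
Fix a small $\beta$ and sum the bound of Proposition \ref{prop-cross} over dyadic values of $n$. This gives \eqref{eq-tail}, and hence transience. By the Borel--Cantelli lemma, it also gives $\liminf_n\log|Z_n|/\log n\ge1/2-\beta$ almost surely. The same lemma and \eqref{eq-moment} give $\limsup_n\log|Z_n|/\log n\le1/2+\beta$ almost surely. Let $\beta$ tend to zero along a sequence.
\end{proof}

\begin{remark}
The compactness argument in Section \ref{sec-frequency} yields neither a formula for $p$ nor a numerical value for the exponent in \eqref{eq-tail}.
\end{remark}

\end{document}
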